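\documentclass[reqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\m}{^{-1}}
\newcommand{\vhi}{\varphi}
\newcommand{\mlt}{\operatorname{Mlt}}
\newcommand{\inn}{\operatorname{Inn}}
\newcommand{\stc}{\operatorname{Sc}}
\newcommand{\rad}{\operatorname{Rad}}

\begin{document}
\title[Moufang loops of exponent six]{Local finiteness of Moufang loops\\ of exponent six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated Moufang loop of exponent $6$ is finite. This extends M.~Hall's solution of the Burnside problem for groups of exponent $6$ and confirms the exponent $6$ case of a conjecture of Grishkov. It follows that the only nonassociative simple Moufang loops of exponent $6$ are the Paige loops of orders $120$ and $1080$.
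\end{abstract}

\maketitle

\section{Introduction}\label{Sc:Intro}

A power associative loop has \emph{exponent} $n$ if it satisfies the identity $x^n=1$; we do not require $n$ to be minimal. A loop is \emph{locally finite} if its finitely generated subloops are finite. For a given variety, the \emph{Burnside problem} asks whether all its loops of exponent $n$ are locally finite. The \emph{restricted Burnside problem} asks only whether its finite $m$-generated loops of exponent $n$ have bounded order. In groups, the Burnside problem has a positive solution for $n\le 3$ by Burnside \cite{Burnside}, for $n=4$ by Sanov \cite{Sanov}, and for $n=6$ by M.~Hall \cite{MHall}.

Much less is known about Moufang loops. Those of exponent $2$ are commutative groups, and exponent $3$ was treated by Nagy \cite{Nagy}. At the conference Loops~'11, Grishkov conjectured that the theorems of Sanov and M.~Hall remain valid, that is, that finitely generated Moufang loops of exponent $4$ or $6$ are finite \cite{Problems}. The closest published results known to us concern the restricted problem. It was solved for prime exponents $p\ne 3$ by Grishkov \cite{Grishkov} and for exponents $p^k$ with $p>3$ by Grishkov, Sabinina and Zelmanov \cite{GSZ}. Results of this kind control the finite quotients of a loop, and so they cannot exclude, for instance, a finitely generated infinite simple loop.

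\bigskip

In this paper we prove Grishkov's conjecture for exponent $6$, with no assumption of solvability or residual finiteness. Our argument relies on the interaction of two primes, and it does not settle the case of exponent $4$.

\bigskip

The proof is organized as follows. In Section \ref{Sc:Strong} we call two elements \emph{strongly commuting} if they commute and generate a group together with any third element. We show that if $a$ and $b$ both strongly commute with $t$, then $a$, $b$ and any conjugate of $t$ generate a group, cf.~Proposition \ref{Pr:Conj}. This holds in every Moufang loop, and it supplies the subgroups to which M.~Hall's theorem is later applied.

Section \ref{Sc:Series} adapts an idea of Dr\'apal and Vojt\v echovsk\'y \cite{DV}. Given a $3$-divisible normal subloop $N$ of a Moufang loop $Q$, they place the relative multiplication group $\mlt_Q(N)$ at the bottom of a subnormal series of $\mlt(Q)$, extend the series by the triality automorphisms when these exist, and carry a normal $p$-subgroup up the series. We construct the corresponding series in the group generated by the reflections of $Q$, where triality is always available, and we carry finite generation down the series. The outcome is that in a finitely generated Moufang loop of exponent $6$, every normal subloop of finite index is finitely generated, cf.~Proposition \ref{Pr:Schreier}.

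Consequently, if there is a counterexample, then there is one in which every nontrivial normal subloop has finite index and fails to be locally finite. Such a loop $Q$ contains an element of order $6$ and has no nontrivial normal subloop of prime exponent, by a theorem of Cuypers and J.~I.~Hall on $3$-transposition groups. After collecting facts about finite groups in Section \ref{Sc:Groups}, we find in Section \ref{Sc:Rad} two configurations of elements, each of which forces a nontrivial normal subloop of prime exponent. In their absence, the involutions that commute with a given element of order $3$ form a set closed under conjugation (cf.~Proposition \ref{Pr:Closure}). This leads to a commutative normal subgroup of finite index in $Q$, and hence to a contradiction.

The main result is Theorem \ref{Th:Main}, and Corollary \ref{Cr:Simple} lists the simple Moufang loops of exponent $6$. Propositions \ref{Pr:Conj} and \ref{Pr:Schreier} apply to exponent $4$ as well and may help with the remaining half of the conjecture.

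\section{Strongly commuting elements in Moufang loops}\label{Sc:Strong}

Our general references are \cite{Bruck} for loops and \cite{Robinson} for groups. Mappings are composed from right to left.

A loop $Q$ is \emph{Moufang} if it satisfies $zx\cdot yz=(z\cdot xy)z$. By a \emph{subgroup} of $Q$ we mean an associative subloop. We will often use Moufang's theorem:

\begin{thm}[\cite{Moufang}]\label{Th:Moufang}
If elements $x$, $y$, $z$ of a Moufang loop satisfy $x\cdot yz=xy\cdot z$, then $\langle x,y,z\rangle$ is a group. In particular, any two elements generate a group.
\end{thm}

Thus powers, conjugates $x^z=z\m xz$ and commutators $[x,z]=x\m x^z$ need no parentheses. An \emph{involution} is an element of order $2$.

Let $Q$ be a Moufang loop. For $x\in Q$ put $L_x(y)=xy$, $R_x(y)=yx$, $M_x=L_xR_x=R_xL_x$ and $T_x=R_x\m L_x$. We have $L_x^k=L_{x^k}$ for all $k\in\mathbb Z$, and similarly for $R_x$, $M_x$ and $T_x$. The standard equivalent forms of the Moufang identity can be written as
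\begin{align}
    M_zL_x&=L_{zx}R_z, & M_zR_x&=R_{xz}L_z,\label{Eq:Middle}\\
    R_zL_x&=L_{xz\m}M_z, & L_zR_x&=R_{z\m x}M_z.\label{Eq:Side}
\end{align}

The \emph{multiplication group} is $\mlt(Q)=\langle L_x,R_x:x\in Q\rangle$, and the \emph{inner mapping group} $\inn(Q)$ is the stabilizer of $1$ in $\mlt(Q)$. The \emph{relative multiplication group} of $N\le Q$ is $\mlt_Q(N)=\langle L_x,R_x:x\in N\rangle$. By \cite[Chapter VII]{Bruck}, every $\vhi\in\inn(Q)$ satisfies
\begin{equation}\label{Eq:Semi}
    \vhi(xyx)=\vhi(x)\vhi(y)\vhi(x)\quad\text{and}\quad\vhi(x^k)=\vhi(x)^k
\end{equation}
for all $x,y\in Q$ and $k\in\mathbb Z$. In particular, inner mappings preserve the orders of elements. An equivalence relation on $Q$ that is invariant under $\mlt(Q)$ is a congruence, so its class containing $1$ is a normal subloop.

\begin{lem}\label{Lm:Subloop}
Let $Q$ be a Moufang loop and $G\le\mlt(Q)$. Then $\{x\in Q:L_x,R_x\in G\}$ is a subloop of $Q$.
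\end{lem}
\begin{proof}
The set contains $1$ and is closed under inverses. It is closed under products by \eqref{Eq:Middle}.
\end{proof}

\begin{lem}\label{Lm:Normal}
Let $Y$ be a subset of a Moufang loop $Q$ that is closed under inverses and invariant under $\inn(Q)$. Then the following are normal subloops of $Q$:
\begin{enumerate}
\item[(i)] the subloop $\langle Y\rangle$,
\item[(ii)] the set of all $c\in Q$ such that, for every $z\in Q$, $c\m z\in Y$ if and only if $z\in Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $x,y\in Q$ adjacent if $x\m y\in Y$. This is a symmetric relation. For $\vhi\in\mlt(Q)$, the inner mapping $L_{\vhi(x)}\m\vhi L_x$ sends $x\m y$ to $\vhi(x)\m\vhi(y)$. Hence $\mlt(Q)$ preserves adjacency. It therefore preserves the equivalence of lying in the same connected component, as well as the equivalence of having the same neighbors. For the first equivalence, the class of $1$ is a normal subloop that contains $Y$ and is contained in $\langle Y\rangle$. For the second, the class of $1$ is the set in (ii).
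\end{proof}

The next lemma is a special case of a theorem of Gagola \cite[Theorem 1]{Gagola} on Moufang loops generated by cubes. As in \cite{DV}, it serves to reduce a statement about inner mappings to one about conjugations. We include a short proof of the case we need.

\begin{lem}\label{Lm:Gagola}
If a Moufang loop $Q$ is generated by involutions, then $\inn(Q)=\langle T_x:x\in Q\rangle$.
\end{lem}
\begin{proof}
Let $J=\langle T_x:x\in Q\rangle$, and let $U$ be the union of the cosets $L_xJ=R_xJ$, $x\in Q$. If $a$ is an involution then $M_a=T_a$, so \eqref{Eq:Side} gives $R_aL_xJ=L_{xa}J$ and $L_aR_xJ=R_{ax}J$. Hence $L_aU=R_aU=U$. By Lemma \ref{Lm:Subloop}, the translations by involutions generate $\mlt(Q)$, and so $U=\mlt(Q)$. Since the elements of $L_xJ$ map $1$ to $x$, the stabilizer of $1$ is $J$.
\end{proof}

We say that $a,t\in Q$ \emph{strongly commute} if $at=ta$ and $\langle a,t,z\rangle$ is a group for every $z\in Q$. This relation is symmetric. Let $\stc(t)$ be the set of all elements that strongly commute with $t$.

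\begin{lem}\label{Lm:Sc}
Let $Q$ be a Moufang loop and $t\in Q$. Then:
\begin{enumerate}
\item[(i)] $\stc(t)$ is a subloop of $Q$,
\item[(ii)] if $a$ and $t$ commute and have finite coprime orders, then $a\in\stc(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $a\in\stc(t)$ then $a\cdot tz=t\cdot az$ and $tz\cdot a=t\cdot za$ for all $z\in Q$, so $L_a$ and $R_a$ commute with $L_t$. Conversely, the first equation with $z=1$ gives $at=ta$, and the second implies that $\langle a,t,z\rangle$ is a group, by Theorem \ref{Th:Moufang}. Thus (i) is Lemma \ref{Lm:Subloop} for the centralizer of $L_t$. In (ii), both $a$ and $t$ are powers of $at$, so $\langle a,t,z\rangle=\langle at,z\rangle$ is a group.
\end{proof}

\begin{prop}\label{Pr:Conj}
Let $Q$ be a Moufang loop, $t\in Q$ and $a,b\in\stc(t)$. Then $\langle a,b,t^z\rangle$ is a group for every $z\in Q$.
\end{prop}
\begin{proof}
By \eqref{Eq:Middle} and \eqref{Eq:Side} we have $M_zL_x=L_{zx}R_z$ and $R_u\m L_x=L_{xu}M_u\m$. It follows that
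\begin{equation}\label{Eq:Conj}
    M_z(L_xL_y\m)M_z\m=L_{zx}L_{zy}\m\quad\text{and}\quad R_u\m(L_xL_y\m)R_u=L_{xu}L_{yu}\m
\end{equation}
for all $x,y,z,u\in Q$. Fix $z$ and put $E=M_zL_tM_z\m$. Then $E=L_{zt}L_z\m$ by \eqref{Eq:Conj}.

Let $u\in\stc(t)$. Then $L_t=L_{tu}L_u\m$ and $z\cdot tu=zt\cdot u$. Using both parts of \eqref{Eq:Conj}, we obtain
\begin{displaymath}
    E=M_z(L_{tu}L_u\m)M_z\m=L_{z\cdot tu}L_{zu}\m=L_{zt\cdot u}L_{zu}\m=R_u\m ER_u.
\end{displaymath}
Since $ab\in\stc(t)$ by Lemma \ref{Lm:Sc}, the mapping $E$ commutes with $R_a$, $R_b$ and $R_{ab}$. For $y=E(1)=ztz\m$ we therefore have
\begin{displaymath}
    ya\cdot b=R_bR_aE(1)=E(ab)=R_{ab}E(1)=y\cdot ab.
\end{displaymath}
By Theorem \ref{Th:Moufang}, $\langle a,b,ztz\m\rangle$ is a group. It remains to replace $z$ with $z\m$.
\end{proof}

\section{A subnormal series in the reflection group}\label{Sc:Series}

The connection between Moufang loops and groups with triality is due to Glauberman \cite{Glauberman} and Doro \cite{Doro}. We use its geometric form, based on Bol reflections; see \cite{HallNagy} and \cite{HallMem}. The material up to Corollary \ref{Cr:Small} is known, and we recall the arguments in order to fix notation.

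Let $Q$ be a Moufang loop. Let $\Omega$ be the disjoint union of three copies $Q_i=\{x_i:x\in Q\}$ of $Q$, called \emph{fibers}, with the index $i\in\{1,2,3\}$ read modulo $3$. A \emph{triple} is a set $\{x_i,y_{i+1},z_{i+2}\}$ with $xy\cdot z=1$. This condition is invariant under cyclic shifts of $(x,y,z)$. Any two points from different fibers lie in a unique triple.

For $\alpha=x_i$, define the \emph{reflection} $\tau_\alpha$ of $\Omega$ by
\begin{equation}\label{Eq:Tau}
    u_i\mapsto (xu\m x)_i,\qquad y_{i+1}\mapsto ((xy)\m)_{i+2},\qquad z_{i+2}\mapsto ((zx)\m)_{i+1}.
\end{equation}
This is a permutation of order $2$. It preserves triples, because $yz=u\m$ implies $xy\cdot zx=xu\m x$. It fixes $\alpha$ and interchanges the other two points of every triple through $\alpha$. These properties characterize $\tau_\alpha$, since a permutation preserving triples is determined by its values on two fibers. The \emph{reflection group} of $Q$ is $\Gamma=\langle\tau_\alpha:\alpha\in\Omega\rangle$. By the characterization,
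\begin{equation}\label{Eq:TauConj}
    g\tau_\alpha g\m=\tau_{g(\alpha)}\quad\text{for all $g\in\Gamma$ and $\alpha\in\Omega$.}
\end{equation}
From \eqref{Eq:Tau} we also see that
\begin{equation}\label{Eq:Action}
    \text{$\tau_{x_i}\tau_{1_i}$ acts on $Q_i$, $Q_{i+1}$, $Q_{i+2}$ as $M_x$, $L_x\m$, $R_x\m$, respectively.}
\end{equation}

\begin{lem}\label{Lm:Gamma}
Let $Q$ be a Moufang loop with reflection group $\Gamma$. Then:
\begin{enumerate}
\item[(i)] the reflections form a conjugacy class of $\Gamma$,
\item[(ii)] if $\alpha$ and $\beta$ lie in different fibers, then $(\tau_\alpha\tau_\beta)^3=1$,
\item[(iii)] if $\alpha$ and $\beta$ lie in the same fiber, then $\tau_\alpha\tau_\beta$ has the same order as some element of $Q$,
\item[(iv)] if $Q$ is finitely generated, then so is $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\{\alpha,\beta,\gamma\}$ is a triple then $\tau_\gamma(\alpha)=\beta$, so $\Gamma$ is transitive on $\Omega$. Moreover, \eqref{Eq:TauConj} gives $\tau_\alpha\tau_\beta\tau_\alpha=\tau_\gamma=\tau_\beta\tau_\alpha\tau_\beta$. This proves (i) and (ii). In (iii) we can assume after conjugation that $\beta=1_1$, and then \eqref{Eq:Action} applies.

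Let $X$ be a finite generating set of $Q$ containing $1$, and let $\Gamma_0$ be generated by all $\tau_{x_i}$ with $x\in X$ and $i\in\{1,2,3\}$. If $\Gamma_0$ contains the reflections at two points of a triple, it contains the reflection at the third. So the set of those $x\in Q$ for which $\tau_{x_1},\tau_{x_2},\tau_{x_3}\in\Gamma_0$ contains $X$ and is closed under $(x,y)\mapsto(xy)\m$. It is therefore equal to $Q$, and $\Gamma_0=\Gamma$.
\end{proof}

A conjugacy class of involutions in a group is a class of \emph{$3$-transpositions} if the product of any two of its members has order at most $3$. Extending Fischer's work \cite{Fischer}, Cuypers and J.~I.~Hall obtained:

\begin{thm}[\cite{CH}]\label{Th:CH}
A group generated by a class of $3$-transpositions is locally finite.
\end{thm}

\begin{cor}\label{Cr:Small}
A Moufang loop in which every element has order at most $3$ is locally finite.
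\end{cor}
\begin{proof}
We can assume that the loop is finitely generated. Then $\Gamma$ is finite by Lemma \ref{Lm:Gamma} and Theorem \ref{Th:CH}, and it is transitive on $\Omega$.
\end{proof}

Now let $N\unlhd Q$. By a \emph{block} we mean the copy $(xN)_i$ of a coset $xN$ in a fiber $Q_i$. By \eqref{Eq:Tau}, the reflection $\tau_\alpha$ permutes the blocks in a way that depends only on the block of $\alpha$. Let $K$ be the kernel of the action of $\Gamma$ on blocks. For a block $B$, put
\begin{displaymath}
    P_B=\langle\tau_\beta\tau_{\beta'}:\beta,\beta'\in B\rangle\le K.
\end{displaymath}
By \eqref{Eq:TauConj}, $gP_Bg\m=P_{g(B)}$ for every $g\in\Gamma$. Hence each $P_B$ is normal in $K$, and the subgroup $P$ generated by all the $P_B$ is normal in $\Gamma$. We arrive at the series
\begin{equation}\label{Eq:Series}
    P_{N_1}\unlhd P_{N_1}P_{N_2}\unlhd P\unlhd K\unlhd\Gamma.
\end{equation}
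By \eqref{Eq:Action}, the group $P_{N_1}P_{N_2}$ induces $\mlt_Q(N)$ on $Q_3$, while $K$ induces permutations that fix every coset of $N$. So \eqref{Eq:Series} is a counterpart of the series of \cite[Section 3]{DV}. What we need in addition is a description of the factor $P/P_{N_1}$.

\begin{lem}\label{Lm:Blocks}
Let $N$ be a normal subloop of a Moufang loop $Q$, and let $B$, $C$ be blocks in different fibers. Then:
\begin{enumerate}
\item[(i)] $P_B$ is transitive on $C$,
\item[(ii)] every element of $P_CP_B/P_B$ is the image of some $\tau_\gamma\tau_{\gamma'}$ with $\gamma,\gamma'\in C$,
\item[(iii)] $P_C\le P_BP_{B'}$ for some block $B'$ in the remaining fiber.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma,\gamma'\in C$. Choose $\beta\in B$, and complete $\{\beta,\gamma\}$ to a triple $\{\alpha,\beta,\gamma\}$. The third point $\beta'$ of the triple through $\alpha$ and $\gamma'$ lies in $B$, since $N$ is normal. Then $\tau_{\beta'}\tau_\beta(\gamma)=\gamma'$, which proves (i).

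For (ii) it suffices to show that the images in question are closed under products, as they are clearly closed under inverses. Let $\gamma,\gamma',\delta,\delta'\in C$, and use (i) to find $g\in P_B$ with $g(\delta)=\gamma'$. In the group $K/P_B$ we have
\begin{displaymath}
    \tau_\gamma\tau_{\gamma'}\cdot\tau_\delta\tau_{\delta'}\equiv\tau_\gamma\tau_{\gamma'}\cdot g\tau_\delta\tau_{\delta'}g\m=\tau_\gamma\tau_{\gamma'}\cdot\tau_{\gamma'}\tau_{g(\delta')}=\tau_\gamma\tau_{g(\delta')},
\end{displaymath}
and $g(\delta')\in C$.

For (iii), note that the block $B'=\tau_\gamma(B)$ lies in the remaining fiber and does not depend on $\gamma\in C$. Given $\gamma,\gamma'\in C$, take $g\in P_B$ with $g(\gamma)=\gamma'$. Then $\tau_{\gamma'}\tau_\gamma=g\cdot\tau_\gamma g\m\tau_\gamma\in P_BP_{B'}$.
\end{proof}

\begin{prop}\label{Pr:Schreier}
Suppose that all groups of exponent $n$ are locally finite. Let $Q$ be a finitely generated Moufang loop of exponent $n$, and let $N$ be a normal subloop of finite index in $Q$. Then $N$ is finitely generated.
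\end{prop}
\begin{proof}
There are only finitely many blocks, and the image of $\tau_\alpha$ in $\Gamma/P$ depends only on the block of $\alpha$. So $\Gamma/P$ is generated by a finite normal set of elements of finite order, and it is finite by Dietzmann's lemma. Since $\Gamma$ is finitely generated by Lemma \ref{Lm:Gamma}(iv), so is $P$.

Let $B=N_1$. By Lemma \ref{Lm:Blocks}(iii), the group $P/P_B$ is the product of the finitely many normal subgroups $P_CP_B/P_B$, where $C$ runs over the blocks in $Q_2$ and $Q_3$. Each of these subgroups has exponent $n$ by Lemmas \ref{Lm:Blocks}(ii) and \ref{Lm:Gamma}(iii), and hence it is locally finite. Local finiteness of groups is preserved by extensions, so the finitely generated group $P/P_B$ is finite.

It follows that $P_B$ is finitely generated. By \eqref{Eq:Action}, the group induced by $P_B$ on $Q_2$ is $\langle L_x:x\in N\rangle$. This group is therefore equal to $\langle L_x:x\in X\rangle$ for some finite $X\subseteq N$. Its orbit containing $1$ is $N$, and this orbit lies in $\langle X\rangle$.
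\end{proof}

\section{Finite groups of exponent six}\label{Sc:Groups}

From now on, $\{p,q\}=\{2,3\}$. A \emph{$p$-element} of a loop of exponent $6$ is an element $x$ with $x^p=1$. The largest normal $p$-subgroup of a finite group $H$ is denoted by $O_p(H)$. Recall that a group of exponent $2$ is commutative, and that a $2$-generated group of exponent $3$ is nilpotent of class at most $2$. We rely on two classical results.

\begin{thm}[\cite{MHall}]\label{Th:MHall}
Every group of exponent $6$ is locally finite.
\end{thm}

\begin{thm}[{\cite{HH}, see also \cite[Section 18.4]{MHallBook}}]\label{Th:HH}
A finite group $H$ of exponent $6$ is solvable, of $2$-length and $3$-length at most $1$. Thus, for both choices of $p$, the group $H/O_p(H)$ has a normal Sylow $q$-subgroup, and this subgroup contains its centralizer.
\end{thm}

\begin{lem}\label{Lm:Product}
Let $H$ be a finite group of exponent $6$. If a $p$-element $c\in H$ is a product of two $q$-elements of $H$, then $c\in O_p(H)$.
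\end{lem}
\begin{proof}
By Theorem \ref{Th:HH}, the $q$-elements of $H/O_p(H)$ form a subgroup. So the image of $c$ is both a $p$-element and a $q$-element.
\end{proof}

\begin{lem}\label{Lm:Pair}
Let $c$, $y$ be commuting $p$-elements of a finite group $H$ of exponent $6$. Suppose that $\langle c,y^h\rangle$ and $\langle c,(yc)^h\rangle$ are $p$-groups for every $h\in H$. Then $c\in O_p(H)$.
\end{lem}
\begin{proof}
Let $p=2$. Then $c$ commutes with $y^h$ and $(yc)^h$, and hence with $c^h$, for every $h\in H$. The normal closure of $c$ is therefore a commutative $2$-group.

Let $p=3$. The assumptions pass to quotients, so we can suppose that $O_3(H)=1$. Let $T$ be the normal Sylow $2$-subgroup of $H$, and put $V=[T,c]$. Then $y$ normalizes $V$, and $C_V(c)=1$ by coprime action on the commutative group $T$. Let $x\in\{y,yc\}$ and $v\in V$, and write $x^v=xw$ with $w=[x,v]\in V$. The commutator $[c,x^v]=[c,w]$ lies both in $V$ and in the $3$-group $\langle c,x^v\rangle$, so it is trivial. Hence $w\in C_V(c)=1$.

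We have shown that $y$ and $yc$ centralize $V$. Then so does $c$, and $V=1$. This means that $c$ centralizes $T$, and $c=1$ by Theorem \ref{Th:HH}.
\end{proof}

\begin{lem}\label{Lm:AB}
Let $H$ be a finite group of exponent $6$. Suppose that the following conditions hold whenever $t,s\in H$ generate a $3$-group:
\begin{enumerate}
\item[(A)] if some involution of $H$ centralizes $t$ and inverts $s$, then $[t,s]=1$,
\item[(B)] $[t,s]$ centralizes $O_2(H)$.
\end{enumerate}
If an involution $a\in H$ commutes with a $3$-element $t\in H$, then every conjugate of $a$ commutes with $t$.
\end{lem}
\begin{proof}
Let $h\in H$. We show that $[a^h,t]$ lies in both $O_2(H)$ and $O_3(H)$.

Put $y=aa^h=[a,h]$ and $s=y^4$. Then $s$ is a $3$-element inverted by $a$, so $s=a\cdot as$ belongs to $O_3(H)$ by Lemma \ref{Lm:Product}. Hence $\langle t,s\rangle$ is a $3$-group, and $s$ commutes with $t$ by (A). By Theorem \ref{Th:HH}, the derived subgroup of $H/O_2(H)$ is a $3$-group, so $y^3\in O_2(H)$. Modulo $O_2(H)$, the element $a^h=ay$ is thus equal to $as$, and it commutes with $t$.

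Now use bars for images in $H/O_3(H)$. Let $T$ be the normal Sylow $2$-subgroup of $\overline H$, and let $S$ be a Sylow $3$-subgroup of $H$ containing $t$. Both Sylow subgroups of $H/O_2(H)O_3(H)$ are normal, so $S$ acts trivially on $T/\overline{O_2(H)}$. For $s\in S$, condition (B) and coprime action now show that $[\bar t,\bar s]$ centralizes $T$. Hence $[\bar t,\bar s]=1$ by Theorem \ref{Th:HH}. Since $\overline H=T\overline S$ and $\bar a$ lies in the commutative group $T$, we have $\bar a^{\bar h}=\bar a^{\bar s}$ for some $s\in S$. This element commutes with $\bar t^{\bar s}=\bar t$.
\end{proof}

\section{Normal subloops of prime exponent}\label{Sc:Rad}

Let $Q$ be a Moufang loop of exponent $6$. Every finitely generated subgroup of $Q$ is finite by Theorem \ref{Th:MHall}, and we will use this without further comment. Define
\begin{displaymath}
    \rad_p(Q)=\{c\in Q:\text{ for every $z\in Q$, $(c\m z)^p=1$ if and only if $z^p=1$}\}.
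\end{displaymath}
The definition is modeled on the equivalence relations by which normal $2$-subgroups and $3$-subgroups are detected in the theory of $3$-transpositions, cf.~\cite{Fischer,CH}. Its advantage is that membership can be tested inside subgroups of $Q$.

\begin{lem}\label{Lm:Rad}
Let $Q$ be a Moufang loop of exponent $6$. Then:
\begin{enumerate}
\item[(i)] $\rad_p(Q)$ is a normal subloop of $Q$ of exponent $p$,
\item[(ii)] if $c\in Q$ and every $z\in Q$ lies in a finite subgroup $H$ with $c\in O_p(H)$, then $c\in\rad_p(Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
The set of $p$-elements is invariant under $\inn(Q)$ by \eqref{Eq:Semi}, so $\rad_p(Q)\unlhd Q$ by Lemma \ref{Lm:Normal}(ii). Taking $z=1$ in the definition shows that its exponent is $p$. In (ii), the elements $z$ and $c\m z$ have the same image in $H/O_p(H)$, and an element of $H$ is a $p$-element if and only if its image is.
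\end{proof}

The following result turns a relation among a few elements into a statement about the whole loop.

\begin{prop}\label{Pr:Rad}
Let $c$, $y$ be $p$-elements of a Moufang loop $Q$ of exponent $6$. Suppose that for each $x\in\{y,yc\}$ the element $c$ is a product of two $q$-elements that commute with $x$. Then $c\in\rad_p(Q)$.
\end{prop}
\begin{proof}
By Lemma \ref{Lm:Sc}, the assumption for $x=y$ gives $c\in\stc(y)$. In particular, $c$ commutes with $y$, and $yc$ is a $p$-element.

Let $x\in\{y,yc\}$ and write $c=ab$, where $a$ and $b$ are $q$-elements commuting with $x$. Then $a,b\in\stc(x)$ by Lemma \ref{Lm:Sc}(ii). For any $h\in Q$, Proposition \ref{Pr:Conj} shows that $G=\langle a,b,x^h\rangle$ is a group, and $c\in O_p(G)$ by Lemma \ref{Lm:Product}. Consequently, $\langle c,x^h\rangle$ is a $p$-group.

Now let $z\in Q$. Since $c\in\stc(y)$, the subloop $H=\langle c,y,z\rangle$ is a group. By the previous paragraph it satisfies the assumptions of Lemma \ref{Lm:Pair}, so $c\in O_p(H)$. We conclude by Lemma \ref{Lm:Rad}(ii).
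\end{proof}

\begin{prop}\label{Pr:Closure}
Let $Q$ be a Moufang loop of exponent $6$ with $\rad_2(Q)=\rad_3(Q)=1$. If an involution $a$ commutes with a $3$-element $t$, then $a^z$ commutes with $t$ for every $z\in Q$.
\end{prop}
\begin{proof}
By Lemma \ref{Lm:Sc}(ii), $\langle a,t,z\rangle$ is a group. It therefore suffices to verify conditions (A) and (B) of Lemma \ref{Lm:AB} for an arbitrary finite subgroup $H$ of $Q$. All calculations below take place in $H$. Let $t,s\in H$ be any elements that generate a $3$-group, and put $c=[t,s]$. Then $c$ is central in $\langle t,s\rangle$, $t^s=tc$ and $t^{s^2}=tc^2$.

Suppose that an involution $b\in H$ centralizes $t$ and inverts $s$. Then $c^b=[t,s\m]=c\m$, so $b$ and $bc$ are $2$-elements commuting with $t$. Conjugating by $s$, we see that $b^s$ and $b^sc$ are $2$-elements commuting with $tc$. Since
\begin{displaymath}
    c=b\cdot bc=b^s\cdot b^sc,
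\end{displaymath}
Proposition \ref{Pr:Rad} with $y=t$ yields $c\in\rad_3(Q)=1$. This proves (A).

Suppose that (B) fails, so that $V=[O_2(H),c]\ne 1$. The elementary abelian group $V$ is normalized by $\langle t,s\rangle$, and $C_V(c)=1$. As $t$ does not commute with $s$, the group $\langle t,c\rangle$ is elementary abelian of order $9$. By coprime action, $V$ is generated by the centralizers of the nontrivial elements of this group, that is, by $C_V(t)$, $C_V(tc)$ and $C_V(tc^2)$. These three subgroups are permuted cyclically by $s$. Hence there is $1\ne v\in C_V(t)$. Put
\begin{displaymath}
    u=v^sv^{s^2}.
\end{displaymath}
Then $u\ne 1$, because $C_V(tc)\cap C_V(tc^2)\le C_V(c)=1$.

The element $t$ acts on $C_V(tc)$ as $c\m$ and on $C_V(tc^2)$ as $c$, in both cases without nontrivial fixed points. So these subgroups lie in $[V,t]$, and $u\in[V,t]$. Also $u=[v^s,s]\in[V,s]$. For $g\in\{t,s\}$ it follows that $(gu)^3=u^{g^2}u^gu=1$. Now $t\m$ and $tu$ are $3$-elements commuting with $v$, while $s\m$ and $su$ are $3$-elements commuting with $vu=vv^sv^{s^2}$. Since
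\begin{displaymath}
    u=t\m\cdot tu=s\m\cdot su,
\end{displaymath}
Proposition \ref{Pr:Rad}, applied to the $2$-elements $u$ and $v$, yields $u\in\rad_2(Q)=1$. This contradiction proves (B).
\end{proof}

\section{The Burnside problem for Moufang loops of exponent six}\label{Sc:Main}

We first choose a convenient counterexample.

\begin{lem}\label{Lm:Counter}
Suppose that some Moufang loop of exponent $6$ is not locally finite. Then there is a finitely generated infinite Moufang loop $Q$ of exponent $6$ such that:
\begin{enumerate}
\item[(i)] $Q$ is generated by involutions,
\item[(ii)] every nontrivial normal subloop of $Q$ has finite index,
\item[(iii)] no nontrivial normal subloop of $Q$ is locally finite.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{Th:MHall}, Proposition \ref{Pr:Schreier} applies with $n=6$. Let $F$ be a finitely generated infinite Moufang loop of exponent $6$, and let $I$ be the subloop generated by its involutions. Then $I\unlhd F$ by \eqref{Eq:Semi} and Lemma \ref{Lm:Normal}(i). Since $I$ contains all cubes, $F/I$ has exponent $3$, and it is finite by Corollary \ref{Cr:Small}. Hence $I$ is infinite, and it is finitely generated by Proposition \ref{Pr:Schreier}.

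Consider a chain of normal subloops of infinite index in $I$. If its union had finite index, it would be finitely generated by Proposition \ref{Pr:Schreier} and thus equal to a member of the chain, which is impossible. By Zorn's lemma, there is $N\unlhd I$ maximal subject to having infinite index. The loop $Q=I/N$ satisfies (i) and (ii). A nontrivial normal subloop of $Q$ is infinite by (ii) and finitely generated by Proposition \ref{Pr:Schreier}, which gives (iii).
\end{proof}

\begin{thm}\label{Th:Main}
Every finitely generated Moufang loop of exponent $6$ is finite.
\end{thm}
\begin{proof}
Suppose not, and let $Q$ be as in Lemma \ref{Lm:Counter}. The normal subloops $\rad_2(Q)$ and $\rad_3(Q)$ are locally finite by Lemma \ref{Lm:Rad}(i) and Corollary \ref{Cr:Small}, so they are trivial. By Corollary \ref{Cr:Small} again, $Q$ contains an element $x$ of order $6$. Put $t=x^2$.

Let $Y$ be the set of all involutions that commute with $t$, and note that $x^3\in Y$. By Proposition \ref{Pr:Closure}, $T_z(Y)\subseteq Y$ for every $z\in Q$. Since $T_z\m=T_{z\m}$ and $Q$ is generated by involutions, Lemma \ref{Lm:Gagola} shows that $Y$ is invariant under $\inn(Q)$.

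Let $Z$ be the set of all $3$-elements that commute with every element of $Y$, and note that $t\in Z$. If $s\in Z$, $a\in Y$ and $\vhi\in\inn(Q)$, then $\vhi(s)$ is a $3$-element and $\vhi(a)\vhi(s)\vhi(a)=\vhi(asa)=\vhi(s)$, by \eqref{Eq:Semi}. As $\vhi(Y)=Y$, the set $Z$ is invariant under $\inn(Q)$ as well.

By Lemma \ref{Lm:Normal}(i), $\langle Y\rangle$ and $\langle Z\rangle$ are nontrivial normal subloops of $Q$. They have finite index, and hence so does their intersection $A$. In particular, $A\ne 1$.

Lemma \ref{Lm:Sc} gives $\langle Y\rangle\le\stc(s)$ for every $s\in Z$. Strong commutation is symmetric, so the same lemma gives $\langle Z\rangle\le\stc(y)$ for every $y\in\langle Y\rangle$. Thus any two elements of $A$ strongly commute. This makes $A$ a commutative group of exponent $6$, which is locally finite, contrary to Lemma \ref{Lm:Counter}(iii).
\end{proof}

The \emph{Paige loop} $M(F)$ over a field $F$ is the loop of split octonions of norm $1$ over $F$, taken modulo $\{\pm1\}$. It is a nonassociative simple Moufang loop. Generalizing Liebeck's theorem \cite{Liebeck} on finite loops, J.~I.~Hall \cite{HallLF} proved that every nonassociative locally finite simple Moufang loop is isomorphic to $M(F)$ for a locally finite field $F$.

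\begin{cor}\label{Cr:Simple}
Up to isomorphism, the simple Moufang loops of exponent $6$ are the cyclic groups of orders $2$ and $3$ and the Paige loops $M(\mathbb F_2)$ and $M(\mathbb F_3)$, of orders $120$ and $1080$.
\end{cor}
\begin{proof}
Let $Q$ be a simple Moufang loop of exponent $6$. It is locally finite by Theorem \ref{Th:Main}, and its finite subgroups are solvable by Theorem \ref{Th:HH}. If $Q$ is associative, it is a locally solvable simple group and therefore has prime order. Otherwise $Q\cong M(F)$ for a locally finite field $F$. Then $Q$ contains $\mathrm{PSL}_2(F_0)$ for every finite subfield $F_0$ of $F$, and solvability forces $|F|\le 3$.

Conversely, if $|F|\le 3$ then an octonion $x$ of norm $1$ satisfies $x^2=\lambda x-1$ with $\lambda\in\{0,1,-1\}$. Hence $x^2=-1$ or $x^3=\pm1$, and $M(F)$ has exponent $6$.
\end{proof}

\end{document}
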